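\documentclass[a4paper,12pt]{article}

\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist{nosep}
\setenumerate[1]{label={(\arabic*)}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cadlag}{c\`{a}dl\`{a}g}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\title{Regularization of Cylindrical Semimartingales in Banach Spaces and in Duals of Nuclear Spaces}
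\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an operator with values in a separable Banach space turns every cylindrical semimartingale into the sum of a local martingale and a process of finite variation if and only if it turns every cylindrical random variable into a random vector. The operator need not be compact, and no geometric condition is placed on the spaces. We then show that a cylindrical semimartingale in the dual of a nuclear space is continuous for the \'{E}mery topology exactly when, strictly before each member of a sequence of stopping times increasing to infinity, it is a Hilbert space valued semimartingale. It follows that all such processes have a canonical representation and are good integrators.
\end{abstract}

\section{Introduction}

A cylindrical semimartingale assigns, linearly, a real semimartingale $X(\phi)$ to each element $\phi$ of a locally convex space $\Phi$. The regularization problem asks when these real processes are the projections of one vector valued process, and how much of the semimartingale structure that process inherits.

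For a nuclear space $\Phi$, the problem was studied by \"{U}st\"{u}nel \cite{Ustunel} and P\'{e}rez-Abreu \cite{PerezAbreu} under extra conditions on the space, and by Fonseca-Mora \cite{FM} in general. The main result of \cite{FM} (Theorem 3.7 there) provides a \cadlag{} version in the strong dual $\Phi'$ whose projections are semimartingales. The part concerning paths was carried over to locally convex spaces with the Sazonov topology in \cite{FMlcs}. A version that is a semimartingale in a Hilbert subspace of $\Phi'$ is obtained in \cite{Ustunel} and in Theorem 3.22 of \cite{FM}, under moment assumptions.

Without nuclearity one has to apply an operator to $X$. Badrikian and \"{U}st\"{u}nel \cite{BU} obtained a semimartingale after three Hilbert-Schmidt operators, and Schwartz \cite{Schwartz94, Schwartz96} proved a three operator theorem in Banach spaces. Jakubowski, Kwapie\'{n}, Raynaud de Fitte and Rosi\'{n}ski \cite{JKRR} showed that one Hilbert-Schmidt operator is enough. Their theorem, the strongest that we know of, covers the operators between Banach spaces that factor through a Hilbert-Schmidt operator, such as products of two $2$-summing operators. All these operators are compact. Wider classes of operators have been used for cylindrical L\'{e}vy processes (see \cite{GR, KR}).

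In Sect.~\ref{secBanach}, after fixing notation in Sect.~\ref{secNotation}, we find the exact condition. Our main result, Theorem \ref{theoMain}, says that on any locally convex space, a linear map that regularizes the continuous cylindrical random variables into a separable Banach space does the same for the continuous cylindrical semimartingales. The version is a local martingale plus a process of finite variation in norm, and it integrates predictable functionals. In particular, the operators that radonify semimartingales are precisely the $0$-radonifying ones (Corollary \ref{coroOperators}). We assume no moments, no approximation property and no Radon-Nikod\'{y}m property. The non-compact inclusion of $\ell^{1}$ into $\ell^{2}$ is an example.

The idea of the proof is to express a sum of norms along a partition through the size of a single random vector. We choose one interval at random, with probability proportional to its term in the sum, and magnify the corresponding increment. Magnifying in space bounds the quadratic variation. Magnifying in time, by running a L\'{e}vy process with the characteristics of the chosen interval, bounds the variation of the drift. The passage to conditionally infinitely divisible laws is in the spirit of decoupling by tangent processes (see \cite{KW}), and we use an exhaustion argument of Nikishin \cite{Nikishin}.

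In Sect.~\ref{secNuclear} we return to nuclear spaces. Theorem \ref{theoNuclear} strengthens the conclusion of Theorem 3.7 in \cite{FM}: strictly before suitable stopping times, the version is a Hilbert space valued semimartingale. Our hypothesis, continuity of $X$ for the \'{E}mery topology, is also necessary. The hypothesis in \cite{FM} is equicontinuity of $(X_{t}: t \leq T)$ for every $T$. The two agree on Fr\'{e}chet spaces and their countable inductive limits. They do not agree on all nuclear spaces: Example \ref{examEquicont} shows that on an incomplete space equicontinuity need not even give a \cadlag{} version, so the statement in \cite{FM} has to be adjusted. We also obtain a canonical representation.

Lastly, Sect.~\ref{secGood} concerns the good integrators on which the stochastic calculus of \cite{FMint, FMucp, FMvec} rests. Sufficient conditions for this property are given in those papers, and the introduction of \cite{FMvec} leaves the general case undecided. We show that continuity of $X$ is always enough.

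\section{Definitions and Notation}\label{secNotation}

Vector spaces are real. Filtered probability spaces $(\Omega, \mathscr{F}, (\mathcal{F}_{t}), \Prob)$ are complete and satisfy the usual conditions. We write $L^{0}$ for the real random variables on a probability space, with convergence in probability. For a \cadlag{} process $z$ we put $z^{*}_{T}=\sup_{t \leq T}\abs{z_{t}}$, and $\Var(z)_{T}$ is its total variation on $[0,T]$. For a stopping time $\sigma$ let
$$z^{\sigma-}=z\one_{[0,\sigma)}+z_{\sigma-}\one_{[\sigma,\infty)}, \qquad \mbox{with } z_{0-}=0.$$
Sums of jumps always run over strictly positive times.

The space $S^{0}$ of real semimartingales carries the \'{E}mery topology \cite{Emery}, defined by
$$ \abs{z}_{T}=\sup_{h} \Exp \left( 1 \wedge (h \cdot z)^{*}_{T} \right), \qquad T>0. $$
Here and below $h$ ranges over the predictable processes with $\abs{h} \leq 1$, and $(h \cdot z)_{t}=h_{0}z_{0}+\int_{(0,t]} h \, dz$. The space $S^{0}$ is a complete metrizable topological vector space. If $z \to 0$ in $S^{0}$, then $z^{*}_{T}$ and $[z,z]_{T}$ tend to $0$ in probability. If $z$ has finite variation, then $\abs{z}_{T} \leq \Exp(1 \wedge (\abs{z_{0}}+\Var(z)_{T}))$. Since $h \cdot z^{\sigma-}=(h \cdot z)^{\sigma-}$, we also have
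\begin{equation}\label{eqStop}
\abs{z^{\sigma-}}_{T} \leq \abs{z}_{T} \leq \abs{z^{\sigma-}}_{T}+\Prob(\sigma \leq T).
\end{equation}

Let $\Phi$ be a locally convex space. A \emph{cylindrical random variable} is a linear map $Z:\Phi \to L^{0}$, and a \emph{cylindrical semimartingale} is a linear map $X: \Phi \to S^{0}$. We call them \emph{continuous} if they are continuous as maps; this does not refer to paths. A family of cylindrical random variables, possibly on different probability spaces, is \emph{equicontinuous} if $Z(\phi) \to 0$ in probability as $\phi \to 0$, uniformly over the family.

Let $E$ be a separable Banach space. We fix a sequence $(x'_{k})$ in the unit ball of $E'$ with $\norm{x}=\sup_{k}\abs{\inner{x}{x'_{k}}}$ for all $x \in E$. It generates the Borel $\sigma$-algebra of $E$. Thus measurability, and indistinguishability of \cadlag{} processes, can be tested on the $x'_{k}$. An \emph{$E$-valued semimartingale} is an adapted \cadlag{} process $Y=Y_{0}+M+V$, where $M$ is an $E$-valued \cadlag{} local martingale and $V$ has finite variation in norm on bounded intervals. An $E$-valued random variable $\xi$ is a \emph{version} of $Z:E' \to L^{0}$ if $\inner{\xi}{x'}=Z(x')$ a.s.\ for each $x' \in E'$. Versions of cylindrical semimartingales, and versions with values in $\Phi'$, are defined in the same way.

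We will use the following facts on characteristics (\cite{JS}, II.2.9, II.2.17 and II.2.42). If $z \in S^{0}$ has characteristics $(B,C,\nu)$ for the truncation $x\one_{\{\abs{x} \leq 1\}}$, put
$$ \Psi_{t}(z)=iB_{t}-\tfrac{1}{2}C_{t}+\int_{\R} \left( e^{ix}-1-ix\one_{\{\abs{x} \leq 1\}} \right) \nu((0,t] \times dx). $$
\begin{enumerate}[label=(C\arabic*)]
\item $\Psi(z)$ is the unique predictable process of finite variation, null at $0$, for which $e^{iz}-e^{iz_{-}} \cdot \Psi(z)$ is a local martingale.
\item Suppose $\abs{\Delta z} \leq 1$. Put $A(z)=B$ and $K_{t}(z)=C_{t}+\int x^{2} \, \nu((0,t] \times dx)$. Then $\abs{\Delta A(z)} \leq 1$, and $z-z_{0}-A(z)$ is a locally bounded local martingale. The increments of its angle bracket are at most those of $K(z)$.
\item Let $z^{1}, \dots, z^{m} \in S^{0}$, let $s<t$, and let $c>0$ be a random variable. The increments over $(s,t]$ of the characteristics of $(z^{1}, \dots, z^{m})$ form a random L\'{e}vy triplet. Multiplying it by $c$, we get a random infinitely divisible law $\mu$ on $\R^{m}$ such that, for each $\lambda \in \R^{m}$,
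$$ \widehat{\mu}(\lambda)=\exp \Big( c \, (\Psi_{t}-\Psi_{s})\Big( \sum_{k} \lambda_{k}z^{k} \Big) \Big) \quad \mbox{a.s.} $$
If $\abs{\Delta z^{k}} \leq 1$ for all $k$, then a.s.\ the L\'{e}vy measure of $\mu$ is carried by $[-1,1]^{m}$, and the $k$-th coordinate has mean $c(A_{t}-A_{s})(z^{k})$ and variance $c(K_{t}-K_{s})(z^{k})$ under $\mu$.
\end{enumerate}

Finally, let $(\varepsilon_{j})$ be independent symmetric signs. For finitely many vectors $x_{j}$ in a normed space and real numbers $a_{j}$,
\begin{gather}
\Prob \Big( \Big\lVert \sum_{j} \varepsilon_{j}x_{j} \Big\rVert \geq \max_{j} \norm{x_{j}} \Big) \geq \frac{1}{2}, \label{eqSigns} \\
\Prob \Big( \Big( \sum_{j} \varepsilon_{j}a_{j} \Big)^{2} \geq \frac{1}{2}\sum_{j} a_{j}^{2} \Big) \geq \frac{1}{12}. \label{eqPZ}
\end{gather}
The first inequality follows by flipping the sign of a longest vector. The second is the Paley-Zygmund inequality.

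\section{Cylindrical Semimartingales and Banach Space Valued Versions}\label{secBanach}

\begin{assu}
In this section $\Phi$ is a locally convex space, $E$ is a separable Banach space and $w:E' \to \Phi$ is a linear map.
\end{assu}

\subsection{The Regularization Theorem}

The following notion comes from the theory of radonifying operators (see \cite{Schwartz71, VTC}).

\begin{defi}
The map $w$ is \emph{decomposing} if, for every continuous cylindrical random variable $Z:\Phi \to L^{0}$ on any probability space, $Z \circ w$ has an $E$-valued version. A bounded operator $u$ from a Banach space $G$ into $E$ is \emph{$0$-radonifying} if $u':E' \to G'$ is decomposing.
\end{defi}

\begin{theo}[Regularization by a single operator]\label{theoMain}
The following statements are equivalent:
\begin{enumerate}
\item $w$ is decomposing.
\item For every continuous cylindrical semimartingale $X:\Phi \to S^{0}$, on any filtered probability space, $X \circ w$ has a version $Y$ that is an $E$-valued semimartingale.
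\end{enumerate}
When they hold, $Y$ is unique up to indistinguishability, and it has continuous paths if every $X(\phi)$ does. Furthermore:
\begin{enumerate}[label=(\alph*)]
\item $\sum_{s \leq t}\norm{\Delta Y_{s}}^{2}<\infty$ a.s.\ for every $t$.
\item There are an $E$-valued local martingale $M$ and an $E$-valued predictable process $A$ of finite variation, both null at $0$, with $\norm{\Delta M} \leq 2$, $\norm{\Delta A} \leq 1$ and
$$ Y_{t}=Y_{0}+M_{t}+A_{t}+\sum_{s \leq t}\Delta Y_{s}\one_{\{\norm{\Delta Y_{s}}>1\}}. $$
\item For each $T>0$ the sums $\sum_{j=1}^{n}\inner{Y_{t_{j}}-Y_{t_{j-1}}}{H_{j}}$ are bounded in probability. Here $0=t_{0}<\dots<t_{n}=T$ is any partition, and each $H_{j}$ is $\mathcal{F}_{t_{j-1}}$-measurable with finitely many values in the unit ball of $E'$.
\end{enumerate}
\end{theo}

\begin{coro}\label{coroOperators}
A bounded operator $u:G \to E$ is $0$-radonifying if and only if $X \circ u'$ has an $E$-valued semimartingale version for every cylindrical semimartingale $X:G' \to S^{0}$ such that each $X_{t}:G' \to L^{0}$ is continuous.
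\end{coro}
\begin{proof}
By the closed graph theorem, $X$ is continuous if and only if each $X_{t}$ is. Apply Theorem \ref{theoMain} with $\Phi=G'$ and $w=u'$.
\end{proof}

To see that (2) implies (1), complete the probability space of $Z$, take $\mathcal{F}_{t}=\mathscr{F}$, and apply (2) to the constant process $X_{t}=Z$. Uniqueness and the assertion on continuous paths follow by testing on the $x'_{k}$. The rest of the proof occupies the next two subsections.

\subsection{Auxiliary Results}

The first lemma is Nikishin's exhaustion argument \cite{Nikishin}.

\begin{lemm}\label{lemmNikishin}
Let $\Xi$ be a family of non-negative random variables. Suppose that $\Prob(\max_{j}c_{j}\xi_{j}>1) \leq \delta$ for all finite choices of $\xi_{j} \in \Xi$ and $c_{j}>0$ with $\sum_{j}c_{j} \leq 1$. Then there is an event $\Omega_{0}$ with $\Prob(\Omega_{0}) \geq 1-\delta$ and
$$ \Prob(\Omega_{0} \cap \{\xi>\lambda\}) \leq 1/\lambda, \quad \forall \, \xi \in \Xi, \ \lambda>0. $$
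\end{lemm}
\begin{proof}
Call an event $B$ bad if $\Prob(B)>0$ and, for some $\xi \in \Xi$, $\Prob(B)\xi>1$ on $B$. Take a maximal family $(B_{j})$ of disjoint bad events; it is countable. The hypothesis with $c_{j}=\Prob(B_{j})$ shows that every finite union of the $B_{j}$ has probability at most $\delta$. Let $\Omega_{0}$ be the complement of $\bigcup_{j}B_{j}$. If $\Omega_{0} \cap \{\xi>\lambda\}$ had probability greater than $1/\lambda$, it would be bad, contradicting maximality.
\end{proof}

\begin{lemm}\label{lemmUniform}
Let $w$ be decomposing and let $\mathcal{Z}$ be an equicontinuous family of cylindrical random variables on $\Phi$. Then the norms of the versions of $Z \circ w$, $Z \in \mathcal{Z}$, are bounded in probability.
\end{lemm}
\begin{proof}
Otherwise there are $\epsilon>0$ and $Z_{n} \in \mathcal{Z}$ such that the version $\xi_{n}$ of $Z_{n} \circ w$ satisfies $\Prob(\norm{\xi_{n}}>8^{n})>3\epsilon$ for all $n \geq 1$. Choose a continuous seminorm $p$ with $\Prob(\abs{Z_{n}(\phi)}>1) \leq \epsilon$ for all $n$ and all $\phi$ with $p(\phi) \leq 1$. By \eqref{eqSigns} applied to $Z_{n}(\sum_{j}\varepsilon_{j}c_{j}\phi_{j})$, the family $\{\abs{Z_{n}(\phi)}: p(\phi) \leq 1\}$ satisfies the hypothesis of Lemma \ref{lemmNikishin} with $\delta=2\epsilon$. Let $\Omega_{n}$ be the resulting event.

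We condition the $n$-th probability space on $\Omega_{n} \cap \{\norm{\xi_{n}}>8^{n}\}$, which has probability greater than $\epsilon$. After this change, $\norm{\xi_{n}}>8^{n}$ a.s.\ and
$$ \Prob(\abs{Z_{n}(\phi)}>\lambda) \leq \frac{p(\phi)}{\epsilon \lambda}, \quad \forall \, \phi \in \Phi, \ \lambda>0. $$
Form the product of these spaces, together with independent signs $(\varepsilon_{n})$. The probability that $4^{-n}\abs{Z_{n}(\phi)}>2^{-n}\lambda$ for some $n$ is at most $p(\phi)/(\epsilon\lambda)$. Hence $Z(\phi)=\sum_{n}\varepsilon_{n}4^{-n}Z_{n}(\phi)$ converges a.s.\ and defines a continuous cylindrical random variable.

Let $\xi$ be a version of $Z \circ w$. Flipping $\varepsilon_{n}$ does not change the finite dimensional laws of $Z$, so $\xi$ and $\xi-2\varepsilon_{n}4^{-n}\xi_{n}$ have the same law. Their distance exceeds $2^{n+1}$ a.s. Therefore $\Prob(\norm{\xi}>2^{n}) \geq 1/2$ for every $n$, which is impossible.
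\end{proof}

Next we need a dimension-free form of the classical integrability of infinitely divisible laws with bounded jumps (compare \cite{deAcosta}).

\begin{lemm}\label{lemmID}
Let $\abs{\cdot}$ be a norm on $\R^{m}$, and let $\mu$ be an infinitely divisible law whose L\'{e}vy measure is carried by the closed unit ball. If $r>0$ and $\mu(\abs{x}>r) \leq 1/8$, then $\int \abs{x}^{2} \, d\mu \leq 64(r+1)^{2}$.
\end{lemm}
\begin{proof}
Let $W,W'$ be independent with law $\mu$, and let $L$ be a L\'{e}vy process with $L_{1}$ distributed as $W-W'$. It is symmetric and its jumps have norm at most $1$. By L\'{e}vy's inequality, $\Prob(L^{*}_{1}>2r) \leq 2\Prob(\abs{L_{1}}>2r) \leq 1/2$.

Put $\tau_{0}=0$ and $\tau_{k+1}=\inf\{t>\tau_{k}: \abs{L_{t}-L_{\tau_{k}}}>2r\}$. On $[0,\tau_{k}]$ we have $\abs{L} \leq k(2r+1)$. The strong Markov property gives
$$ \Prob(L^{*}_{1}>k(2r+1)) \leq \Prob(\tau_{k}<1) \leq \Prob(\tau_{1}<1)^{k} \leq 2^{-k}. $$
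Thus $\Exp\abs{W-W'}^{2} \leq (2r+1)^{2}\sum_{k \geq 0}(2k+1)2^{-k}=6(2r+1)^{2}$. Integrating $\abs{W}^{2} \leq 2\abs{W-W'}^{2}+2r^{2}$ over $\{\abs{W'} \leq r\}$, we get $\frac{7}{8}\Exp\abs{W}^{2} \leq 50(r+1)^{2}$.
\end{proof}

The following is a variant of M\'{e}min's result \cite{Memin} on continuity of the canonical decomposition.

\begin{lemm}\label{lemmPsi}
If $z \to 0$ in $S^{0}$, then $\Var(\Psi(z))_{T} \to 0$ in probability for every $T$.
\end{lemm}
\begin{proof}
By It\^{o}'s formula,
$$ U_{t}:=\int_{(0,t]}e^{-iz_{s-}} \, d(e^{iz})_{s}=i(z_{t}-z_{0})-\tfrac{1}{2}[z,z]^{c}_{t}+\sum_{s \leq t}\left( e^{i\Delta z_{s}}-1-i\Delta z_{s} \right). $$
The last two terms together have variation at most $\frac{1}{2}[z,z]_{t}$. Let $y$ be the real or the imaginary part of $U$, and let $a$ be the same part of $\Psi(z)$. Then $y \to 0$ in $S^{0}$, $\abs{\Delta y} \leq 2$, and $y-a$ is a local martingale by (C1).

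Choose $h$ with $h \cdot a=\Var(a)$, and put $\rho=T \wedge \inf\{t: \abs{(h \cdot y)_{t}}>1\}$. Then $\abs{h \cdot y} \leq 3$ on $[0,\rho]$. By localization, $\Exp \Var(a)_{\rho}=\Exp (h \cdot y)_{\rho} \leq 3\abs{y}_{T}$. Also $\Prob(\rho<T) \leq \abs{y}_{T}$. Hence $\Exp(1 \wedge \Var(a)_{T}) \leq 4\abs{y}_{T} \to 0$.
\end{proof}

We can now construct the magnification in time described in the introduction.

\begin{lemm}\label{lemmMix}
Let $X:\Phi \to S^{0}$ be a continuous cylindrical semimartingale and fix $T>0$. Given a partition $0=t_{0}<\dots<t_{n}=T$, put $\psi_{j}(\phi)=(\Psi_{t_{j}}-\Psi_{t_{j-1}})(X(\phi))$. Let $\alpha_{1}, \dots, \alpha_{n} \geq 0$ be $\mathscr{F}$-measurable weights with sum $1$. Then on an extension of $(\Omega,\mathscr{F},\Prob)$ there is a cylindrical random variable $Z$ with
\begin{equation}\label{eqMix}
\Exp \left( e^{iZ(\phi)} \mid \mathscr{F} \right)=\sum_{j: \, \alpha_{j}>0}\alpha_{j}\exp \left( \psi_{j}(\phi)/\alpha_{j} \right), \quad \forall \, \phi \in \Phi.
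\end{equation}
The family of these $Z$, over all partitions of $[0,T]$ and all weights, is equicontinuous.
\end{lemm}
\begin{proof}
Let $F \subseteq \Phi$ be finite. On $\{\alpha_{j}>0\}$, let $\mu^{F}_{j}$ be the random law on $\R^{F}$ given by (C3) for $(X(\phi):\phi \in F)$, the interval $(t_{j-1},t_{j}]$ and $c=1/\alpha_{j}$. Put $\kappa_{F}=\sum_{\alpha_{j}>0}\alpha_{j}\mu^{F}_{j}$. If $F \subseteq F'$, then $\kappa_{F}$ is a.s.\ the marginal of $\kappa_{F'}$, as one sees by comparing Fourier transforms at rational points.

For countable $J \subseteq \Phi$, Kolmogorov's theorem, applied outside a null set, therefore gives a kernel $\kappa_{J}$ from $\Omega$ to $\R^{J}$. The measures $\Prob(d\omega)\kappa_{J}(\omega,dx)$ are consistent in $J$. Any countably many measurable subsets of $\Omega \times \R^{\Phi}$ depend on $\omega$ and countably many coordinates, so these measures define a probability on $\Omega \times \R^{\Phi}$. Let $Z(\phi)$ be the coordinate maps.

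By (C3), $\Exp(\exp(i\sum_{k}\lambda_{k}Z(\phi_{k})) \mid \mathscr{F})$ is the right side of \eqref{eqMix} at $\phi=\sum_{k}\lambda_{k}\phi_{k}$. This proves \eqref{eqMix}. It also shows that $\sum_{k}\lambda_{k}Z(\phi_{k})$ has characteristic function $1$ whenever $\sum_{k}\lambda_{k}\phi_{k}=0$. So $Z$ is linear.

We have $\operatorname{Re}\psi_{j}(\phi) \leq 0$, and $\abs{1-e^{\zeta}} \leq \abs{\zeta}$ when $\operatorname{Re}\zeta \leq 0$. The weights therefore cancel:
$$ \abs{1-\Exp e^{iZ(\phi)}} \leq \Exp \Big( 2 \wedge \sum_{j}\abs{\psi_{j}(\phi)} \Big) \leq \Exp \big( 2 \wedge \Var(\Psi(X(\phi)))_{T} \big). $$
The last expression involves neither the partition nor the weights, and it tends to $0$ as $\phi \to 0$ by Lemma \ref{lemmPsi}. Equicontinuity now follows from $1 \wedge x^{2} \leq 7\int_{0}^{1}(1-\cos sx) \, ds$.
\end{proof}

\subsection{Construction of the Version}

In this subsection $w$ is decomposing and $X:\Phi \to S^{0}$ is continuous. We first treat the paths.

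\begin{lemm}\label{lemmCadlag}
$X \circ w$ has an $E$-valued adapted \cadlag{} version $Y$, and $Y$ satisfies Theorem \ref{theoMain}(a).
\end{lemm}
\begin{proof}
For rational $t \geq 0$ let $Y^{\circ}_{t}$ be a version of $X_{t} \circ w$. It is $\mathcal{F}_{t}$-measurable. Fix $T \in \N$. For stopping times $\sigma_{0} \leq \dots \leq \sigma_{n}$ with finitely many values in $\Q \cap [0,T]$, put
$$ d_{j}(\phi)=X_{\sigma_{j}}(\phi)-X_{\sigma_{j-1}}(\phi), \qquad D_{j}=Y^{\circ}_{\sigma_{j}}-Y^{\circ}_{\sigma_{j-1}}, \qquad V=\Big( \sum_{j}\norm{D_{j}}^{2} \Big)^{1/2}. $$
We claim that the variables $V$ are bounded in probability, over all such sequences of stopping times.

Applying \eqref{eqPZ} to the integrals of $\sum_{j}\varepsilon_{j}\one_{(\sigma_{j-1},\sigma_{j}]}$ gives, for $\delta>0$,
\begin{equation}\label{eqQuad}
\Prob \Big( \sum_{j}d_{j}(\phi)^{2}>2\delta^{2} \Big) \leq 12\sup_{h}\Prob \left( (h \cdot X(\phi))^{*}_{T}>\delta \right).
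\end{equation}
On the extension $\Omega \times [0,1]$ choose an index $I$ with $\Prob(I=j \mid \mathscr{F})=\norm{D_{j}}^{2}/V^{2}$ on $\{V>0\}$. Define $Z(\phi)=V d_{I}(\phi)/\norm{D_{I}}$ on that set, and $Z(\phi)=0$ elsewhere. Then $Z$ is linear and $\Exp(Z(\phi)^{2} \mid \mathscr{F}) \leq \sum_{j}d_{j}(\phi)^{2}$. So by \eqref{eqQuad} all these $Z$ form an equicontinuous family. The version of $Z \circ w$ is $VD_{I}/\norm{D_{I}}$ on $\{V>0\}$ and $0$ elsewhere, and its norm is $V$. Lemma \ref{lemmUniform} proves the claim.

Now let $\eta>0$, and let $S \subseteq \Q \cap [0,T]$ be a finite set containing $0$ and $T$. Let $N(S)$ be the largest number of disjoint intervals $(s,t]$ with $s,t \in S$ and $\norm{Y^{\circ}_{t}-Y^{\circ}_{s}}>2\eta$. Put $\sigma_{0}=0$, and let $\sigma_{j}$ be the first $s \in S$ after $\sigma_{j-1}$ with $\norm{Y^{\circ}_{s}-Y^{\circ}_{\sigma_{j-1}}}>\eta$, or $T$ if there is none. Each interval counted by $N(S)$ contains some $\sigma_{j}$ with $\norm{D_{j}}>\eta$; otherwise the values at both endpoints would be within $\eta$ of the same $Y^{\circ}_{\sigma_{k}}$. Hence $\eta^{2}N(S) \leq V^{2}$.

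Since $N(S)$ increases with $S$, the claim gives $\sup_{S}N(S)<\infty$ a.s. This holds for all $T \in \N$ and all rational $\eta>0$. As $E$ is complete, outside a null set $Y^{\circ}$ has one-sided limits along $\Q$ at every point. Put $Y_{t}=\lim_{s \downarrow t, \, s>t}Y^{\circ}_{s}$ there, and $Y=0$ on the null set. Then $Y$ is adapted and \cadlag{}. It is a version of $X \circ w$ because each $X(wx')$ is right-continuous.

Finally, let $V_{n}$ be the variable $V$ for the $n$-th dyadic partition of $[0,T]$. Since $Y$ is \cadlag{}, $\sum_{s \leq T}\norm{\Delta Y_{s}}^{2} \leq \liminf_{n}V_{n}^{2}$ a.s. The right side is a.s.\ finite by the claim and Fatou's lemma.
\end{proof}

We now remove the large jumps of $Y$, from both $Y$ and $X$:
\begin{align*}
\widetilde{Y}_{t} &=Y_{t}-Y_{0}-\sum_{s \leq t}\Delta Y_{s}\one_{\{\norm{\Delta Y_{s}}>1\}}, \\
\widetilde{X}_{t}(\phi) &=X_{t}(\phi)-X_{0}(\phi)-\sum_{s \leq t}\Delta X_{s}(\phi)\one_{\{\norm{\Delta Y_{s}}>1\}}.
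\end{align*}
Let $N_{T}<\infty$ be the number of these jumps up to time $T$; it does not depend on $\phi$. The process $v=X(\phi)-\widetilde{X}(\phi)$ satisfies $\abs{v_{0}}+\Var(v)_{T} \leq (1+2N_{T})X(\phi)^{*}_{T}$. Hence $\widetilde{X}:\Phi \to S^{0}$ is linear and continuous, and $\widetilde{Y}$ is a version of $\widetilde{X} \circ w$.

For $x'$ in the unit ball of $E'$, the jumps of $\widetilde{X}(wx')$ are bounded by $1$. With the notation of (C2) we write $A^{x'}=A(\widetilde{X}(wx'))$ and $K^{x'}=K(\widetilde{X}(wx'))$. The next lemma is the central estimate. Note that the maxima are inside the sum.

\begin{lemm}\label{lemmKey}
Fix $T>0$. For a partition $\pi=\{0=t_{0}<\dots<t_{n}=T\}$ and a finite subset $F$ of the unit ball of $E'$, put
$$ \gamma_{j}=\max_{x' \in F}\abs{A^{x'}_{t_{j}}-A^{x'}_{t_{j-1}}}+\max_{x' \in F}\left( K^{x'}_{t_{j}}-K^{x'}_{t_{j-1}} \right), \qquad \Gamma(\pi,F)=\sum_{j=1}^{n}\gamma_{j}. $$
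The variables $\Gamma(\pi,F)$ are bounded in probability, uniformly in $\pi$ and $F$.
\end{lemm}
\begin{proof}
Write $\Gamma=\Gamma(\pi,F)$. Take $\alpha_{j}=\gamma_{j}/\Gamma$ on $\{\Gamma>0\}$, and $\alpha_{j}=1/n$ elsewhere. Let $Z$ be given by Lemma \ref{lemmMix} for $\widetilde{X}$, and let $\xi$ be a version of $Z \circ w$. Given $\epsilon>0$, Lemmas \ref{lemmMix} and \ref{lemmUniform} provide $r>0$, independent of $\pi$ and $F$, with $\Prob(\norm{\xi}>r) \leq \epsilon/8$.

The conditional law of $(\inner{\xi}{x'}: x' \in F)$ given $\mathscr{F}$ is $\sum_{\alpha_{j}>0}\alpha_{j}\mu_{j}$. Here $\mu_{j}$ is the law in (C3) for $(\widetilde{X}(wx'): x' \in F)$, the interval $(t_{j-1},t_{j}]$ and $c=1/\alpha_{j}$. With $\abs{\cdot}_{\infty}$ the maximum norm on $\R^{F}$, we get
$$ \Exp \sum_{\alpha_{j}>0}\alpha_{j} \, \mu_{j}(\abs{x}_{\infty}>r) \leq \epsilon/8. $$
By Markov's inequality, with probability at least $1-\epsilon$ there is an index $j$ with $\alpha_{j}>0$ and $\mu_{j}(\abs{x}_{\infty}>r) \leq 1/8$. For this index Lemma \ref{lemmID} gives $\int \abs{x}_{\infty}^{2} \, d\mu_{j} \leq 64(r+1)^{2}$. So under $\mu_{j}$ every coordinate has mean at most $8(r+1)$ in absolute value, and variance at most $64(r+1)^{2}$. By (C3) this means that, unless $\Gamma=0$,
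$$ \Gamma=\gamma_{j}/\alpha_{j} \leq 8(r+1)+64(r+1)^{2}. $$
Hence $\Prob(\Gamma>72(r+1)^{2}) \leq \epsilon$.
\end{proof}

It remains to see that the drift takes its values in $E$. We exhibit it as a conditional expectation, which avoids any appeal to the Radon-Nikod\'{y}m property.

\begin{lemm}\label{lemmDrift}
There is an $E$-valued predictable \cadlag{} process $A$ of finite variation such that $\inner{A}{x'}$ and $A^{x'}$ are indistinguishable whenever $\norm{x'} \leq 1$.
\end{lemm}
\begin{proof}
Fix a rational $t>0$. Apply Lemma \ref{lemmMix} to $\widetilde{X}$ with $T=t$, $n=1$ and $\alpha_{1}=1$, and let $\xi$ be a version of $Z \circ w$. The events $B_{r}=\{\Prob(\norm{\xi}>r \mid \mathscr{F}) \leq 1/8\}$, $r \in \N$, belong to $\mathscr{F}$ and increase a.s.\ to $\Omega$. Given $\mathscr{F}$, the law of $(\inner{\xi}{x'_{k}}: k \leq m)$ is infinitely divisible, with L\'{e}vy measure carried by $[-1,1]^{m}$. By Lemma \ref{lemmID},
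$$ \Exp \Big( \max_{k \leq m}\abs{\inner{\xi}{x'_{k}}} \Bigm| \mathscr{F} \Big) \leq 8(r+1) \quad \mbox{a.s.\ on } B_{r}. $$
Letting $m \to \infty$ shows that $\xi\one_{B_{r}}$ is Bochner integrable. We may therefore define an $E$-valued random variable on $\Omega$ by $A^{\circ}_{t}=\Exp(\xi\one_{B_{r}} \mid \mathscr{F})$ on $B_{r}$. The formula for the mean in (C3) gives $\inner{A^{\circ}_{t}}{x'}=A^{x'}_{t}$ a.s.\ whenever $\norm{x'} \leq 1$. Put $A^{\circ}_{0}=0$.

In Lemma \ref{lemmKey} take $T \in \N$ and $F=\{x'_{1}, \dots, x'_{m}\}$. Let $m \to \infty$, and then let $\pi$ increase to $\Q \cap [0,T]$. The sums $\sum_{j}\max_{k \leq m}\abs{\inner{A^{\circ}_{t_{j}}-A^{\circ}_{t_{j-1}}}{x'_{k}}}$ increase at both stages and are bounded in probability. So, a.s., $A^{\circ}$ has finite variation in norm on $\Q \cap [0,T]$ for every $T$.

The right limits of $A^{\circ}$ define a \cadlag{} process $A$ of finite variation. By right-continuity, $\inner{A}{x'}$ is indistinguishable from $A^{x'}$. After setting $A=0$ on a suitable null set, all the processes $\inner{A}{x'_{k}}$ are predictable. Hence $A$ is predictable.
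\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theoMain}]
By (C2), tested on the $x'_{k}$, we have $\norm{\Delta A} \leq 1$. So $M=\widetilde{Y}-A$ satisfies $M_{0}=0$ and $\norm{\Delta M} \leq 2$, and each $\inner{M}{x'}$ is a local martingale. Stop $M$ when its norm first exceeds $n$. The stopped process is bounded and all its projections are martingales, so it is an $E$-valued martingale. This proves (2) and (b). Part (a) is in Lemma \ref{lemmCadlag}.

In (c), the contribution of $Y-Y_{0}-M$ is bounded by its total variation on $[0,T]$. For $M$, let $F$ be the set of all values of the $H_{j}$, and let $\pi$ be the partition. By (C2), the local martingale $N_{t}=\sum_{j}\inner{M_{t \wedge t_{j}}-M_{t \wedge t_{j-1}}}{H_{j}}$ has angle bracket at most $\Gamma(\pi,F)$ at time $T$. Lenglart's inequality (\cite{JS}, I.3.30) gives
$$ \Prob(\abs{N_{T}} \geq \lambda) \leq b/\lambda^{2}+\Prob(\Gamma(\pi,F) \geq b), \quad \forall \, b,\lambda>0. $$
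Now (c) follows from Lemma \ref{lemmKey}.
\end{proof}

\subsection{Examples}

By Sazonov's theorem, Hilbert-Schmidt operators between separable Hilbert spaces are decomposing (see \cite{VTC}, Chapter VI). For them, Corollary \ref{coroOperators} is the theorem of \cite{JKRR}. In the next two examples the decomposing property is classical, and we recall the short arguments.

\begin{exam}
Let $\Phi=c_{0}$, $E=\ell^{2}$, and let $w:\ell^{2} \to c_{0}$ be the inclusion. If $Z:c_{0} \to L^{0}$ is continuous, then \eqref{eqPZ} gives
$$ \Prob \Big( \sum_{k}Z(e_{k})^{2}>2\lambda^{2} \Big) \leq 12\sup_{\norm{\phi}_{\infty} \leq 1}\Prob(\abs{Z(\phi)}>\lambda), $$
which tends to $0$ as $\lambda \to \infty$. So $(Z(e_{k}))_{k}$ is an $\ell^{2}$-valued version of $Z \circ w$, and $w$ is decomposing.

Now let $z^{k} \in S^{0}$ be such that the finite sums $\sum_{k}a_{k}z^{k}$ with $\abs{a_{k}} \leq 1$ form a bounded subset of $S^{0}$. Theorem \ref{theoMain} shows that $(z^{k})_{k}$ is an $\ell^{2}$-valued semimartingale. In the same way, the inclusion $\ell^{1} \to \ell^{2}$ radonifies cylindrical semimartingales. It is not compact, so it does not factor through a Hilbert-Schmidt operator.
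\end{exam}

\begin{exam}
Let $0<a_{k} \leq 1/2$, $\Phi=E=\ell^{1}$, and suppose that
\begin{equation}\label{eqLlogL}
\sum_{k}a_{k}\log(1/a_{k})<\infty.
\end{equation}
Let $w:\ell^{\infty} \to \ell^{1}$ be multiplication by $(a_{k})$, and let $Z:\ell^{1} \to L^{0}$ be continuous. By \eqref{eqSigns} and Lemma \ref{lemmNikishin}, there are events $\Omega_{0}$ of probability arbitrarily close to $1$ on which the $\abs{Z(e_{k})}$ have tails $O(1/\lambda)$, uniformly in $k$. Then $\Exp(1 \wedge a_{k}\abs{Z(e_{k})}; \Omega_{0})=O(a_{k}\log(1/a_{k}))$. So $\sum_{k}a_{k}\abs{Z(e_{k})}<\infty$ a.s., and $w$ is decomposing.

Consequently $(a_{k}z^{k})_{k}$ is an $\ell^{1}$-valued semimartingale whenever the absolutely convex hull of $(z^{k})$ is bounded in $S^{0}$. Independent Cauchy variables $z^{k}$, constant in time, show that \eqref{eqLlogL} cannot be weakened.
\end{exam}

\section{Semimartingales in the Dual of a Nuclear Space}\label{secNuclear}

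\begin{assu}
From now on $\Phi$ is a nuclear space, except in Lemma \ref{lemmLocal}, and $\Phi'$ has the strong topology.
\end{assu}

We follow the notation of \cite{FM}. For a continuous Hilbertian seminorm $q$ on $\Phi$, the separable Hilbert space $\Phi_{q}$ is the completion of $\Phi/\ker q$, and $i_{q}:\Phi \to \Phi_{q}$ is the canonical map. The dual $\Phi'_{q}$ is regarded as a continuously embedded subspace of $\Phi'$. For $p \leq q$ there is a canonical map $i_{p,q}:\Phi_{q} \to \Phi_{p}$. Nuclearity means that every continuous seminorm is dominated by a continuous Hilbertian seminorm $p$ for which some $i_{p,q}$ is Hilbert-Schmidt.

\subsection{Regularization in Hilbert Subspaces}

\begin{defi}
A $\Phi'$-valued adapted \cadlag{} process $Y$ is a \emph{prelocally Hilbertian semimartingale} if there are stopping times $\sigma_{n} \uparrow \infty$ a.s.\ and continuous Hilbertian seminorms $q_{1} \leq q_{2} \leq \dots$ such that each $Y^{\sigma_{n}-}$ is a $\Phi'_{q_{n}}$-valued semimartingale.
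\end{defi}

\begin{theo}\label{theoNuclear}
A cylindrical semimartingale $X:\Phi \to S^{0}$ is continuous if and only if it has a version $Y$ that is a prelocally Hilbertian semimartingale. Such a version is unique up to indistinguishability. If every $X(\phi)$ has continuous paths, then each $Y^{\sigma_{n}-}$ has continuous paths in $\Phi'_{q_{n}}$.
\end{theo}

The process $Y$ takes its values in $\bigcup_{n}\Phi'_{q_{n}}$, the dual of $\Phi$ for the countably Hilbertian topology generated by the $q_{n}$. It thus has the properties in the conclusion of Theorem 3.7 of \cite{FM}. The proof uses Theorem \ref{theoMain} only in the Hilbert-Schmidt case of \cite{JKRR}. The additional ingredient is the following lemma, which reduces the topology of $\Phi$ to one seminorm. Stopping strictly before a stopping time is a device familiar from \cite{Emery}.

\begin{lemm}\label{lemmLocal}
Let $\Phi$ be any locally convex space, let $X:\Phi \to S^{0}$ be a continuous cylindrical semimartingale, and let $T,\epsilon>0$. There are a continuous seminorm $p$ and a stopping time $\tau \leq T$, with $\Prob(\tau<T) \leq \epsilon$, such that $\phi \mapsto X(\phi)^{\tau-}$ is $p$-continuous into $S^{0}$.
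\end{lemm}
\begin{proof}
Choose $p$ so that $\Prob((h \cdot X(\phi))^{*}_{T}>1) \leq \epsilon/8$ for all $h$ and all $\phi$ with $p(\phi) \leq 1$. We apply Lemma \ref{lemmNikishin} to the square roots of these variables $(h \cdot X(\phi))^{*}_{T}$.

Take finitely many such pairs $(h_{j},\phi_{j})$, and $c_{j}>0$ with $\sum_{j}c_{j} \leq 1$. With two independent sequences of signs, put $h=\sum_{j}\varepsilon_{j}c_{j}h_{j}$ and $\phi=\sum_{k}\varepsilon'_{k}c_{k}\phi_{k}$. For each choice of signs, $\abs{h} \leq 1$, $p(\phi) \leq 1$ and
$$ h \cdot X(\phi)=\sum_{j}\varepsilon_{j}\sum_{k}\varepsilon'_{k} \, c_{j}c_{k} \, h_{j} \cdot X(\phi_{k}). $$
Fix $\omega$, and an index $j$ that maximizes $c_{j}^{2}(h_{j} \cdot X(\phi_{j}))^{*}_{T}$. Apply \eqref{eqSigns}, for the supremum norm on $[0,T]$, first to the $j$-th inner sum and then to the outer sum. It follows that $(h \cdot X(\phi))^{*}_{T}$ is at least this maximum for at least a quarter of the choices of signs. By Fubini's theorem,
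$$ \Prob \Big( \max_{j}c_{j}^{2}(h_{j} \cdot X(\phi_{j}))^{*}_{T}>1 \Big) \leq \epsilon/2. $$
Lemma \ref{lemmNikishin} and homogeneity give an event $\Omega_{0}$ with $\Prob(\Omega_{0}) \geq 1-\epsilon/2$ and
$$ \Prob \left( \Omega_{0} \cap \{(h \cdot X(\phi))^{*}_{T}>\lambda\} \right) \leq (p(\phi)/\lambda)^{1/2} \quad \mbox{for all } h, \ \phi \mbox{ and } \lambda>0. $$

We now replace $\Omega_{0}$ by a stopping time. Let $D$ be the \cadlag{} martingale $D_{t}=\Prob(\Omega_{0} \mid \mathcal{F}_{t})$, and put $\tau=T \wedge \inf\{t:D_{t}<1/2\}$. Doob's inequality for $1-D$ gives $\Prob(\tau<T) \leq \epsilon$. Given $h$, $\phi$ and $\lambda$, let $\rho=T \wedge \inf\{t: \abs{(h \cdot X(\phi))_{t}}>\lambda\}$. The event $\{\rho<\tau\}$ belongs to $\mathcal{F}_{\rho}$, and $D_{\rho} \geq 1/2$ on it. Hence
\begin{align*}
\Prob \Big( \sup_{t \geq 0}\abs{(h \cdot X(\phi)^{\tau-})_{t}}>\lambda \Big) &=\Prob(\rho<\tau) \leq 2\Exp(D_{\rho}; \rho<\tau) \\
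&=2\Prob(\Omega_{0} \cap \{\rho<\tau\}) \leq 2(p(\phi)/\lambda)^{1/2}.
\end{align*}
The bound does not depend on $h$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoNuclear}]
Let $X$ be continuous. Lemma \ref{lemmLocal} with $T=n$ and $\epsilon=2^{-n}$ gives $p_{n}$ and $\tau_{n}$. By the Borel-Cantelli lemma, the stopping times $\sigma_{n}=\inf_{k \geq n}\tau_{k}$ increase a.s.\ to $\infty$. By \eqref{eqStop}, the map $\phi \mapsto X(\phi)^{\sigma_{n}-}$ is $p_{n}$-continuous.

Enlarging $p_{n}$, we may assume that it is Hilbertian and that $i_{p_{n},q_{n}}$ is Hilbert-Schmidt, for an increasing sequence of continuous Hilbertian seminorms $q_{n} \geq p_{n}$. Since $S^{0}$ is complete, $\phi \mapsto X(\phi)^{\sigma_{n}-}$ extends continuously to $\Phi_{p_{n}}$. Theorem \ref{theoMain}, with $E=\Phi'_{q_{n}}$ and $w=i_{p_{n},q_{n}}$, gives a $\Phi'_{q_{n}}$-valued semimartingale $Y^{n}$ with $\inner{Y^{n}}{\phi}=X(\phi)^{\sigma_{n}-}$ for each $\phi \in \Phi$.

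For $m \geq n$, the processes $(Y^{m})^{\sigma_{n}-}$ and $Y^{n}$ are \cadlag{} in $\Phi'_{q_{m}}$, and a.s.\ they agree on a countable $q_{m}$-dense subset of $\Phi$. So they are indistinguishable. Outside a null set we can therefore define $Y=Y^{n}$ on $[0,\sigma_{n})$. Then $Y^{\sigma_{n}-}=Y^{n}$, and $Y$ is the required version. The same density argument, with a Hilbertian seminorm dominating those of two given versions, proves uniqueness. It also shows that $Y^{n}$ has no jumps if the $X(\phi)$ have none.

Conversely, let $X$ have such a version $Y$. The map $\phi \mapsto \inner{Y^{\sigma_{n}-}}{\phi}$ from $\Phi_{q_{n}}$ into $S^{0}$ has closed graph, so it is continuous. By \eqref{eqStop}, $\limsup_{\phi \to 0}\abs{X(\phi)}_{T} \leq \Prob(\sigma_{n} \leq T)$ for every $n$. Hence $X$ is continuous.
\end{proof}

\begin{coro}\label{coroLF}
Suppose that the nuclear space $\Phi$ is a Fr\'{e}chet space or a countable inductive limit of Fr\'{e}chet spaces. Let $X$ be a cylindrical semimartingale such that each $X_{t}:\Phi \to L^{0}$ is sequentially continuous; this holds whenever $X$ is induced by a $\Phi'$-valued process. Then $X$ is continuous, and so has a prelocally Hilbertian semimartingale version.
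\end{coro}
\begin{proof}
Let $j_{n}:\Phi_{n} \to \Phi$ be the maps from Fr\'{e}chet spaces that define the inductive limit. Each $X \circ j_{n}$ is continuous by the closed graph theorem. Given a neighborhood $V$ of zero in $S^{0}$, choose neighborhoods $V_{n}$ of zero with $V_{1}+\dots+V_{N} \subseteq V$ for all $N$. Then choose absolutely convex neighborhoods $U_{n}$ of zero in $\Phi_{n}$ with $X(j_{n}U_{n}) \subseteq V_{n}$. The set $\bigcup_{N}(j_{1}U_{1}+\dots+j_{N}U_{N})$ is a neighborhood of zero in $\Phi$, and $X$ maps it into $V$.
\end{proof}

On a general nuclear space, conditions on the individual maps $X_{t}$ do not suffice.

\begin{exam}\label{examEquicont}
Let $\Phi$ be the space of finitely supported sequences, with the norms $p_{k}(\phi)^{2}=\sum_{n \geq 1}n^{2k}\phi_{n}^{2}$, $k \geq 0$. It is nuclear and metrizable, but not complete. Let $U$ be $\mathcal{F}_{0}$-measurable and uniform on $[0,1]$, and put
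$$ X_{t}(\phi)=\sum_{n \geq 1}4^{n}\phi_{n}\one_{[U,U+8^{-n})}(t). $$
Each $X(\phi)$ is adapted, \cadlag{} and of finite variation. Moreover $\Exp\abs{X_{t}(\phi)} \leq \sum_{n}2^{-n}\abs{\phi_{n}} \leq p_{0}(\phi)$, so $(X_{t}: t \geq 0)$ is equicontinuous.

A $\Phi'$-valued \cadlag{} version $Y$ would satisfy, a.s., $\inner{Y_{U}}{e_{n}}=4^{n}$ for all $n$. This is impossible, since the elements of $\Phi'$ are sequences of polynomial growth. Thus Theorem 3.7 of \cite{FM}, and the implication $(2) \Rightarrow (1)$ in Proposition 3.14 there, fail for this space. By Theorem \ref{theoNuclear}, Theorem 3.7 of \cite{FM} holds for every nuclear space once equicontinuity is replaced by continuity into $S^{0}$.
\end{exam}

\subsection{Canonical Representation}

Let $Y$ be the version given by Theorem \ref{theoNuclear}, and put $\sigma_{0}=0$. For $\sigma_{n-1}<t \leq \sigma_{n}$, let $B_{t}$ be the closed unit ball of $\Phi'_{q_{n}}$. We truncate the jumps with this predictable family of balls.

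\begin{theo}\label{theoCanonical}
There is a unique representation
$$ Y_{t}=Y_{0}+A_{t}+M^{c}_{t}+M^{d}_{t}+\sum_{s \leq t}\Delta Y_{s}\one_{\{\Delta Y_{s} \notin B_{s}\}} $$
with the following properties. The sum has a.s.\ finitely many non-zero terms for each $t$. The processes $A$, $M^{c}$ and $M^{d}$ are null at $0$. Stopped at $\sigma_{n}$, they are respectively a predictable process of finite variation, a continuous local martingale and a purely discontinuous local martingale in the Hilbert space $\Phi'_{q_{n}}$.
\end{theo}
\begin{proof}
The time $\sigma_{n}$ is bounded and $Y^{\sigma_{n}-}$ is \cadlag{} in $\Phi'_{q_{n}}$. So only finitely many $s \in (\sigma_{n-1},\sigma_{n}]$ contribute to the sum. Let $R$ be $Y-Y_{0}$ minus the sum. Then $R^{\sigma_{n}-}$ is a $\Phi'_{q_{n}}$-valued semimartingale. Since the balls increase, all jumps of $R$ on $(0,\sigma_{n}]$, including the one at $\sigma_{n}$, lie in the unit ball of $\Phi'_{q_{n}}$.

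Hence $R^{\sigma_{n}}$ is a semimartingale with bounded jumps in a separable Hilbert space, null at $0$. Such a process is, in a unique way, the sum of a predictable process of finite variation, a continuous local martingale and a purely discontinuous local martingale, all null at $0$ (see \cite{Metivier}). By uniqueness, the decompositions for different $n$ are consistent under stopping. They define $A$, $M^{c}$ and $M^{d}$.
\end{proof}

\begin{rema}
Representations of this type are due to P\'{e}rez-Abreu \cite{PerezAbreu} and Fonseca-Mora (\cite{FM}, Theorem 4.2). The latter is stated with the unit ball of one fixed space $\Phi'_{q}$, but no fixed ball works in general. Take $\Phi=\R^{\N}$ with the product topology and $Y_{t}=c_{t}e_{N}$, where $c$ is an $(\mathcal{F}_{t})$-Cauchy process and $N$ is an unbounded $\mathcal{F}_{0}$-measurable positive integer. Corollary \ref{coroLF} applies to $Y$. Each $\Phi'_{q}$ lies in the span of $e_{1}, \dots, e_{k}$ for some $k$. On $\{N>k\}$, the process $Y$ has infinitely many jumps outside $\Phi'_{q}$ in every interval. This example also shows that the sequence $(q_{n})$ in Theorem \ref{theoNuclear} cannot be replaced by one seminorm, even on a bounded time interval.
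\end{rema}

\section{Good Integrators}\label{secGood}

Following \cite{FMint, FMvec}, let $b\mathcal{P}(\Phi)$ be the space of $\Phi$-valued processes $H$ such that $\inner{f}{H}$ is bounded and predictable for each $f \in \Phi'$. Its topology is given by the seminorms $\sup_{t,\omega}p(H_{t}(\omega))$, where $p$ is a continuous seminorm on $\Phi$. For an \emph{elementary} process $H=\sum_{k=1}^{m}g_{k}\phi_{k}$, with $g_{k}$ real, bounded and predictable, the integral is
\begin{equation}\label{eqElementary}
I(H)=\sum_{k=1}^{m}g_{k} \cdot X(\phi_{k}).
\end{equation}
For complete barrelled $\Phi$, the integral of \cite{FMint} extends \eqref{eqElementary} continuously for a weaker, locally convex topology on $S^{0}$. The \emph{good integrator} property asks for continuity in the \'{E}mery topology itself. It is shown in \cite{FMvec} that Hilbert space valued semimartingales have this property and that it is stable under localization. Theorem \ref{theoNuclear} makes an argument of that kind available in every case.

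\begin{theo}\label{theoGood}
For every continuous cylindrical semimartingale $X:\Phi \to S^{0}$, the map \eqref{eqElementary} extends to a continuous linear map $I:b\mathcal{P}(\Phi) \to S^{0}$.
\end{theo}
\begin{proof}
Let $Y$, $\sigma_{n}$ and $q_{n}$ be as in Theorem \ref{theoNuclear}, and let $H \in b\mathcal{P}(\Phi)$. The process $i_{q_{n}}H$ is weakly bounded and weakly predictable in the separable Hilbert space $\Phi_{q_{n}}$. Hence it is bounded and predictable. Let $I_{n}(H) \in S^{0}$ be its Hilbert space stochastic integral with respect to $Y^{\sigma_{n}-}$ (see \cite{Metivier}), including the term at time $0$.

By Theorem \ref{theoMain}(b), $Y^{\sigma_{n}-}$ is the sum of a locally bounded local martingale $M$, null at $0$, and a process of finite variation. Put $a=\sup_{t,\omega}q_{n}(H_{t}(\omega))$, and let $\tau$ be a bounded stopping time such that $M^{\tau}$ is bounded. For every $h$, Doob's inequality gives
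$$ \Exp \sup_{t \leq \tau}\Big\lvert \int_{0}^{t}\inner{dM_{s}}{h_{s} \, i_{q_{n}}H_{s}} \Big\rvert^{2} \leq 4a^{2} \, \Exp\norm{M_{\tau}}^{2}. $$
The integral against the other part is at most $a$ times the sum of its initial norm and its variation. Therefore $I_{n}:b\mathcal{P}(\Phi) \to S^{0}$ is continuous.

The Hilbert space integral commutes with stopping and with the bounded operators $i_{q_{n},q_{m}}$. Thus $I_{m}(H)^{\sigma_{n}-}=I_{n}(H)$ for $m \geq n$, and there is an adapted \cadlag{} process $I(H)$ with $I(H)^{\sigma_{n}-}=I_{n}(H)$ for all $n$. It is a semimartingale, because $I(H)^{\sigma_{n}}$ differs from $I_{n}(H)$ by a single jump. The map $I$ is linear and extends \eqref{eqElementary}. By \eqref{eqStop},
$$ \abs{I(H)}_{T} \leq \abs{I_{n}(H)}_{T}+\Prob(\sigma_{n} \leq T). $$
Letting $H \to 0$ and then $n \to \infty$ proves that $I$ is continuous.
\end{proof}

\begin{rema}
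If $\Phi$ is complete and barrelled, the elementary processes are dense in $b\mathcal{P}(\Phi)$ (\cite{FMint}, Corollary 4.9), so this extension is unique. With $I$ as the integral, Corollary \ref{coroLF} shows that every process in $\mathscr{S}'(\R^{d})$ or $\mathscr{D}'(\R^{d})$ whose projections are semimartingales is a good integrator.
\end{rema}

\end{document}
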